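\documentclass[12pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Short proofs for asymptotic R\'enyi entropies]{Short Proofs for Asymptotic R\'enyi Entropies of Random Walks on Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golubeva, Pan and Tamuz proved a structure theorem for the asymptotic R\'enyi entropies of random walks on arbitrary groups, and three further theorems on their positivity and analyticity for lamplighter groups and free groups. We give short, self-contained proofs of all four. The structure theorem needs one convex function and one chain of norm inequalities. The other three are reduced to the moment generating function of a sum of independent integer random variables.
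\end{abstract}

\maketitle

\section{Introduction}

Volume growth, Avez entropy \cite{KV} and the spectral radius are three classical measures of how quickly a random walk spreads over a group. Golubeva, Pan and Tamuz \cite{GPT} placed them in a one-parameter family, built from the entropies of R\'enyi \cite{Renyi}.\footnote{Gournay also studies growth, entropy and return probability as R\'enyi entropies; see \cite[\S3.5]{Gournay22} and \cite[\S5]{Gournay26}.} This note simplifies the proofs of their four main theorems.

For a finitely supported probability measure $\nu$ and $\alpha\in[0,\infty)\setminus\{1\}$, put
\[
  H_\alpha(\nu)=\frac{1}{1-\alpha}\log\sum_{\omega\in\supp\nu}\nu(\omega)^\alpha .
\]
The family is completed by the Shannon entropy $H_1(\nu)$ and by $H_\infty(\nu)=-\log\max_\omega\nu(\omega)$. If $\mu$ is a finitely supported probability measure on a group $G$, with convolution powers $\mu^{(n)}$, its \emph{asymptotic R\'enyi entropies} are
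\[
  h_\alpha=h_\alpha(\mu)=\lim_{n\to\infty}\frac1n H_\alpha(\mu^{(n)}),\qquad \alpha\in[0,\infty].
\]
We call $\mu$ \emph{symmetric} if $\mu(g)=\mu(g^{-1})$ for all $g$, and \emph{non-degenerate} if every element of $G$ is a product of elements of $\supp\mu$. The theorems below are numbered as in \cite{GPT}. The first describes the shape of $\alpha\mapsto h_\alpha$ on an arbitrary group.

\begin{maintheorem}\label{thm:cont}
The following hold for every finitely supported probability measure $\mu$ on a group.
\begin{enumerate}
\item On $[0,1]$ the function $\alpha\mapsto h_\alpha$ is continuous and non-increasing. Moreover $h_a>h_b$ whenever $0\le a<b\le1$ and $h_a>h_1$.
\item On $(1,\infty]$ it is also continuous and non-increasing.
\item If $\mu$ is symmetric, then $h_\alpha=\frac{\alpha}{\alpha-1}h_\infty$ for all $\alpha\in[2,\infty)$.
\end{enumerate}
\end{maintheorem}

For continuity we keep the two ideas of \cite{GPT}: $(1-\alpha)h_\alpha$ is convex, and $h_\alpha$ is an infimum over $n$. The rest of the argument changes. Strict monotonicity is derived in \cite{GPT} from a second convexity property, that of $\beta\mapsto H_{1+1/\beta}(\nu)$, which is proved there for the purpose. We show that the first one already suffices, because a convex function with three collinear points on its graph is affine between them. Part (3) becomes a single line of standard norm inequalities.

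\subsection*{Positivity of asymptotic R\'enyi entropies}
It is asked in \cite{GPT} whether a non-degenerate walk on a group of exponential growth can have $h_\alpha=0$ for some $\alpha<1$. We do not settle this question. The second theorem excludes lamplighter groups.

\begin{maintheorem}\label{thm:pos}
Let $L$ be a non-trivial group. Every non-degenerate, finitely supported probability measure on $L\wr\Z$ has $h_\alpha>0$ for all $\alpha\in(0,1)$.
\end{maintheorem}

In \cite{GPT} this is proved for finite $L$ and symmetric $\mu$, with a footnote indicating that symmetry can be dropped. That proof tilts the walk, bounds the range and then the Avez entropy of the tilted walk, and returns to $\mu$ by a truncation argument. We replace these steps by one counting lemma, which says that $\mu^{(n)}(g)$ is exponentially small in the lamplighter's distance from the origin. The lemma is proved by inserting a fixed word into paths, a device familiar from Kesten's pattern theorem for self-avoiding walks \cite{Kesten}.\footnote{For one particular generating set, much finer heat kernel estimates are due to Revelle \cite{Revelle}.}

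\subsection*{Continuity and analyticity of asymptotic R\'enyi entropies}
The last two theorems treat examples, which we solve in closed form.

\begin{maintheorem}\label{thm:free}
For the simple random walk on the free group of rank $d\ge2$, and with $q=2d-1$,
\[
h_\alpha=
\begin{dcases}
\frac{\alpha}{1-\alpha}\log\frac{q^{1/\alpha}+q^{1-1/\alpha}}{q+1}, & \alpha\in(0,2]\setminus\{1\},\\
\frac{\alpha}{1-\alpha}\log\frac{2\sqrt q}{q+1}, & \alpha\in[2,\infty).
\end{dcases}
\]
The function $\alpha\mapsto h_\alpha$ is analytic on $(0,2)$ and on $(2,\infty)$, and has no second derivative at $2$.
\end{maintheorem}

In one step of the \emph{switch-walk-switch} (SWS) walk on $\Z_2\wr\Z$, the lamplighter randomizes the lamp at the current site, moves to a uniformly chosen neighbor, and randomizes the lamp there.

\begin{maintheorem}\label{thm:sws}
For the SWS walk, $h_\alpha=0$ when $\alpha\ge1$, and
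\[
h_\alpha=\frac{\alpha}{1-\alpha}\log\cosh\Big(\frac{1-\alpha}{\alpha}\log2\Big),\qquad\alpha\in(0,1).
\]
The function $\alpha\mapsto h_\alpha$ is analytic on $(0,1)$ and on $(1,\infty)$, and is not differentiable at $1$.
\end{maintheorem}

As in \cite{GPT}, we condition on the word length in the first example and on the visited interval in the second. There, one then needs large deviation rates, and each computation ends with an optimization problem. The rates come from a coupling, the ballot theorem and binomial estimates in the first case, and from a theorem of Hamana and Kesten \cite{HK} in the second. Working with exponential moments removes all of these steps.

The height function used for Theorem~\ref{thm:free}, and the eigenvalue $(q^s+q^{1-s})/(q+1)$ attached to it, are classical in harmonic analysis on trees \cite{FTP}; see \cite{CMS} for related heat kernel estimates. For $\alpha\in(1,2]$, Yao \cite{Yao}, building on \cite{ALSW}, expresses $h_\alpha$ through a spectral radius on $\ell^\alpha$ for all groups with rapid decay. Our proofs use none of these results, and no result of \cite{GPT}.

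\section{Preliminaries}

\subsection{R\'enyi entropy}
We need three textbook facts about finitely supported probability measures.
\begin{enumerate}[(i)]
\item \emph{The map $\alpha\mapsto H_\alpha(\nu)$ is continuous and non-increasing on $[0,\infty]$.} This is the corresponding property of power means \cite[Chapter II]{HLP}, since $\ee^{-H_\alpha(\nu)}$ is the $\nu$-weighted mean of order $\alpha-1$ of the masses $\nu(\omega)$.
\item \emph{$H_\alpha$ is additive on product measures, and does not increase when atoms are merged.} For the second statement, $(x+y)^\alpha$ is at most $x^\alpha+y^\alpha$ if $0<\alpha<1$ and at least $x^\alpha+y^\alpha$ if $\alpha>1$. The cases $\alpha=0,1,\infty$ follow by continuity.
\item \emph{The map $\alpha\mapsto\log\sum_{\omega\in\supp\nu}\nu(\omega)^\alpha$ is convex on $\R$.} This is H\"older's inequality.
\end{enumerate}

\subsection{Random walks on groups}
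Throughout, $\mu$ is a probability measure with finite support $S\subseteq G$, and $Z_n$ is the product of $n$ independent samples from $\mu$. The measure $\mu^{(n+m)}$ is obtained from $\mu^{(n)}\times\mu^{(m)}$ by merging atoms. By (ii), the non-negative sequence $H_\alpha(\mu^{(n)})$ is therefore subadditive, and Fekete's lemma shows that $h_\alpha$ exists, with
\begin{equation}\label{eq:inf}
h_\alpha=\inf_{n\geq 1}\frac1nH_\alpha(\mu^{(n)}).
\end{equation}
For $\alpha\in(0,\infty)$ write $\norm{f}_\alpha=(\sum_g|f(g)|^\alpha)^{1/\alpha}$, and let $\norm{f}_\infty=\max_g|f(g)|$. Directly from the definitions,
\begin{equation}\label{eq:norm}
\lim_n\frac1n\log\norm{\mu^{(n)}}_\alpha=\Big(\frac1\alpha-1\Big)h_\alpha,\qquad\alpha\in(0,\infty].
\end{equation}

The next lemma is used only for Theorems~\ref{thm:free} and~\ref{thm:sws}. For positive sequences, $a_n\approx b_n$ means that $\log(a_n/b_n)=O(\log n)$.

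\begin{lemma}\label{lem:mix}
Let $A_n$ be a random finite subset of $G$ whose number of possible values is at most polynomial in $n$. Suppose that $Z_n$ is uniform on $A_n$, conditionally on $A_n$. Then for every $s>0$,
\[
\norm{\mu^{(n)}}_{1/s}\approx\E{|A_n|^{s-1}}.
\]
\end{lemma}

\begin{proof}
Let $B_1,\dots,B_N$ be the possible values of $A_n$, and let $f_i$ be the uniform measure on $B_i$ multiplied by $\Prob{A_n=B_i}$. Then $\mu^{(n)}=\sum_if_i$, so $\max_if_i\le\mu^{(n)}\le N\max_if_i$ pointwise. It follows that
\[
\max_i\norm{f_i}_{1/s}\le\norm{\mu^{(n)}}_{1/s}\le N^{1+s}\max_i\norm{f_i}_{1/s}.
\]
The maximum is within a factor $N$ of the sum $\sum_i\norm{f_i}_{1/s}=\E{|A_n|^{s-1}}$.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
By (i), $h_\alpha$ is non-increasing on $[0,\infty]$. It is left continuous at every $\beta\in(0,\infty]$, since by \eqref{eq:inf} and (i),
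\[
\inf_{\alpha<\beta}h_\alpha=\inf_n\inf_{\alpha<\beta}\frac1nH_\alpha(\mu^{(n)})=\inf_n\frac1nH_\beta(\mu^{(n)})=h_\beta .
\]
For $\alpha\in\R$ let
\[
F(\alpha)=\limsup_n\frac1n\log\sum_{g\in\supp\mu^{(n)}}\mu^{(n)}(g)^\alpha .
\]
This is finite, because $\mu^{(n)}$ has at most $|S|^n$ atoms, each of mass between $(\min_S\mu)^n$ and $1$. By (iii) it is convex on $\R$, and hence continuous. As $F(\alpha)=(1-\alpha)h_\alpha$ for $\alpha\ge0$, the function $h_\alpha$ is continuous on $[0,\infty)\setminus\{1\}$. Together with left continuity at $1$ and $\infty$, this gives the continuity statements in (1) and (2).

Suppose that $h_a=h_b$ with $0\le a<b<1$. The convex function $F(\alpha)-(1-\alpha)h_a$ vanishes at the three points $a,b,1$, and so on all of $[a,1]$. Thus $h_\alpha=h_a$ on $[a,1)$, and $h_1=h_a$ by left continuity. This completes (1), the case $b=1$ being trivial.

If $\mu$ is symmetric then $\norm{\mu^{(n)}}_2^2=\mu^{(2n)}(e)$, where $e$ is the identity. So for $\alpha\ge2$,
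\[
\norm{\mu^{(n)}}_\infty\le\norm{\mu^{(n)}}_\alpha\le\norm{\mu^{(n)}}_2\le\norm{\mu^{(2n)}}_\infty^{1/2}.
\]
By \eqref{eq:norm}, both ends have exponential rate $-h_\infty$. Hence $(\frac1\alpha-1)h_\alpha=-h_\infty$, which is (3).
\end{proof}

\subsection{The free group}
The Cayley graph of the free group is the $(q+1)$-regular tree. Hang this tree from one of its ends, and let $b(g)\in\Z$ be the height of $g$, normalized by $b(e)=0$. Each vertex has one neighbor one level higher and $q$ neighbors one level lower. Hence $b(Z_n)$ has i.i.d.\ increments, and
\begin{equation}\label{eq:lambda}
\E{q^{sb(Z_n)}}=\lambda(s)^n,\qquad\text{where}\quad
\lambda(s)=\frac{q^s+q^{1-s}}{q+1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $s=1/\alpha\ge1/2$, and write $|g|$ for the word length. Given $|Z_n|=k$, the symmetry of the tree makes $Z_n$ uniform on the sphere of radius $k$, whose size lies between $q^k$ and $2q^k$. Lemma~\ref{lem:mix} gives
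\[
\norm{\mu^{(n)}}_\alpha\approx\E{q^{(s-1)|Z_n|}}.
\]
A geodesic of length $k$ from $e$ makes $k-j$ steps up and then $j$ steps down, for some $0\le j\le k$. There are at most $q^j$ such geodesics, and exactly one if $j=0$. Since $s\ge1/2$,
\[
q^{sk}\le\sum_{|g|=k}q^{sb(g)}\le\sum_{j=0}^kq^{j+s(k-2j)}\le(k+1)q^{sk}.
\]
Dividing by the size of the sphere and averaging over $k=|Z_n|\le n$, we obtain $\E{q^{(s-1)|Z_n|}}\approx\E{q^{sb(Z_n)}}$. By \eqref{eq:norm} and \eqref{eq:lambda}, $(s-1)h_{1/s}=\log\lambda(s)$ for $s\ge1/2$. By Theorem~\ref{thm:cont}(3), $(s-1)h_{1/s}$ is constant on $(0,1/2]$. This proves both formulas.

Analyticity is now clear away from $\alpha=1$ and $\alpha=2$. Since $\lambda(1)=1$, the quotient $\log\lambda(s)/(s-1)$ extends analytically across $s=1$, and its value there is $h_1$ by Theorem~\ref{thm:cont}(1). Finally,
\[
\lambda(s)=\lambda(\tfrac12)\cosh\big((s-\tfrac12)\log q\big),
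\]
so the left and right second derivatives of $(s-1)h_{1/s}$ at $s=1/2$ are $0$ and $(\log q)^2$. Hence $h_\alpha$ has no second derivative at $\alpha=2$.
\end{proof}

\subsection{The lamplighter group}
An element of $L\wr\Z$ is a pair $(f,z)$, consisting of a finitely supported lamp configuration $f\colon\Z\to L$ and a position $z\in\Z$. The product is
\[
(f,z)(f',z')=\big(y\mapsto f(y)f'(y-z),\ z+z'\big),
\]
so that $\pi(f,z)=z$ defines a homomorphism onto $\Z$.

A word $w=x_1\cdots x_n$ in the alphabet $S$ has a \emph{product} in $L\wr\Z$, a \emph{weight} $\mu(x_1)\cdots\mu(x_n)$, and a \emph{path} $0,\pi(x_1),\pi(x_1x_2),\dots$ in $\Z$. The words of any given length have total weight $1$. Those of length $n$ and product $g$ have total weight $\mu^{(n)}(g)$.

\begin{lemma}\label{lem:decay}
Let $L$ be non-trivial and let $\mu$ be non-degenerate on $L\wr\Z$. There is a $c>0$ such that, for all $n$ and $g$,
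\[
\mu^{(n)}(g)\le(n+1)\,\ee^{-c|\pi(g)|}.
\]
\end{lemma}

\begin{proof}
Fix $\ell\in L$ other than the identity. By non-degeneracy, some word $u$ has product $(f,0)$, where $f(0)=\ell$ and $f$ is trivial elsewhere. Let $r$ be its length and $p>0$ its weight. Suppose that $u$ is inserted into a word at a moment when the path is at $y$. The positions of the original letters are unaffected. The only effect on the product is an extra factor $\ell$ in the lamp at $y$, whose value changes from some $\ell'\ell''$ to $\ell'\ell\ell''\ne\ell'\ell''$.

Let $M=\max_{x\in S}|\pi(x)|\geq 1$, and let $W$ be the set of words of length $n$ and product $g$. We may assume that $W$ is non-empty, so that $k=\lceil|\pi(g)|/M\rceil\le n$. Consider the disjoint intervals $I_j=((j-1)M,jM]$ for $1\le j\le k$, reflected through $0$ if $\pi(g)<0$. The path of each $w\in W$ goes from $0$ to $\pi(g)$ in steps of size at most $M$, and so visits every $I_j$. For $J\subseteq\{1,\dots,k\}$, form $w_J$ by inserting a copy of $u$ right after the first visit of the path of $w$ to $I_j$, for each $j\in J$.

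The map $(w,J)\mapsto w_J$ is injective. Indeed, the product of $w_J$ differs from $g$ in exactly one lamp of each $I_j$ with $j\in J$, and nowhere else. This determines $J$. To recover $w$, read $w_J$ from the left, and discard the next $r$ letters whenever the path of the retained letters first enters an $I_j$ with $j\in J$.

The weight of $w_J$ is $p^{|J|}$ times that of $w$, and its length is one of the $k+1$ numbers $n,n+r,\dots,n+kr$. Summing the weights over all $w$ and $J$ gives
\[
\mu^{(n)}(g)\,(1+p)^k\le k+1\le n+1 .
\]
The lemma follows, with $c=\frac1M\log(1+p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Let $t=(1-\alpha)c>0$ and $\varphi(t)=\sum_{x\in S}\mu(x)\ee^{t\pi(x)}$. By Lemma~\ref{lem:decay}, and because $\pi(Z_n)$ has i.i.d.\ increments,
\begin{align*}
\sum_g\mu^{(n)}(g)^\alpha=\E{\mu^{(n)}(Z_n)^{\alpha-1}}
&\ge(n+1)^{\alpha-1}\,\E{\ee^{t|\pi(Z_n)|}}\\
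&\ge(n+1)^{\alpha-1}\max\{\varphi(t),\varphi(-t)\}^n .
\end{align*}
The maximum is at least the average, so
\[
(1-\alpha)h_\alpha\ge\log\sum_{x\in S}\mu(x)\cosh\big(t\pi(x)\big).
\]
The right-hand side is positive, since $\pi$ does not vanish on all of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sws}]
Let $s=1/\alpha>1$ and $t=(s-1)\log2$. The positions $Y_i=\pi(Z_i)$ form a simple random walk on $\Z$. Up to time $n\ge1$ it visits an interval of
\[
R_n=1+\max_{0\le i,j\le n}(Y_j-Y_i)
\]
sites. Given $Y_0,\dots,Y_n$, the lamps in this interval are independent and uniform, and the others are off. So $Z_n$ is conditionally uniform on a set of size $2^{R_n}$. This set is determined by $Y_n$ and the two endpoints of the interval, and hence has at most $(2n+1)^3$ possible values. By Lemma~\ref{lem:mix}, $\norm{\mu^{(n)}}_\alpha\approx\E{\ee^{tR_n}}$. Now
\[
\ee^{tY_n}\le\ee^{tR_n}\le\ee^t\sum_{0\le i,j\le n}\ee^{t(Y_j-Y_i)}
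\qquad\text{and}\qquad
\E{\ee^{t(Y_j-Y_i)}}=(\cosh t)^{|j-i|}.
\]
Thus $\E{\ee^{tR_n}}\approx(\cosh t)^n$, and \eqref{eq:norm} gives $(s-1)h_\alpha=\log\cosh t$. This is the stated formula, and it is analytic on $(0,1)$.

As $\alpha\uparrow1$ it reads $h_\alpha=\frac12(\log2)^2(1-\alpha)+O((1-\alpha)^2)$. Left continuity gives $h_1=0$, and then monotonicity and non-negativity give $h_\alpha=0$ for all $\alpha\ge1$. The left and right derivatives at $1$ are therefore $-\frac12(\log2)^2$ and $0$.
\end{proof}

\end{document}
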